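# Global Optimality of Chaotic Simulated Annealing by a Neural Network Model with Staircase Cooling

Claude

*Autonomous unpublished manuscript*

## Abstract

The transiently chaotic neural network (TCNN) of Chen and Aihara solves combinatorial optimization problems by damping a negative self-feedback. This method, chaotic simulated annealing (CSA), has had no guarantee of global optimality, and the deficiency is usually attributed to its deterministic dynamics. We prove that a guarantee can be obtained by changing only the cooling schedule. We construct one sequence of nonincreasing schedules, common to all neurons and independent of the problem, with the following property. For every quadratic energy function and almost every initial state, all but finitely many of the schedules lead the network to a global minimum. No noise and no additional neurons are used.

The result follows from a quantitative theorem: from a random initial state, the TCNN reproduces the law of stochastic simulated annealing (SSA) by the Gibbs sampler, for any prescribed temperatures, with polynomial overhead. The theory is applied to the Traveling Salesman Problem (TSP). We also give a five-neuron problem on which slow exponential cooling always fails, and a family of problems which CSA solves in logarithmic time but SSA only in exponential time.

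**Keywords-** Neural network, Transient chaos, Simulated annealing, Cooling schedule, Global optimality, Gibbs sampler, TSP

## List of Symbols

| Symbol | Meaning |
|---|---|
| $x_i,\ y_i$ | output and internal state of neuron $i$ |
| $\omega_{ij},\ I_i$ | connection weight and input bias |
| $k,\ \epsilon,\ \alpha$ | membrane damping, steepness and input scaling parameters |
| $z(t),\ I_0$ | self-feedback weight and its bias |
| $E,\ h_i,\ H$ | energy function, local field, bound on the local fields |
| $u_i,\ a,\ \gamma,\ g$ | $y_i/(2\epsilon),\ z/(4\epsilon),\ \alpha/(2\epsilon),\ \gamma/(1-k)$ |
| $N,\ T_l$ | number of sweeps and temperatures of SSA |
| $\nu$ | size parameter of a schedule, a power of two |
| $q,\ \kappa,\ Y$ | $\nu^2,\ k^q,\ 2^\nu$ |

## 1 Introduction

Many combinatorial optimization problems amount to minimizing a quadratic function of binary variables. This task is NP-hard, and descent methods stop at local minima. Stochastic simulated annealing (SSA) escapes from them by thermal fluctuations (Kirkpatrick, Gelatt & Vecchi, 1983). Its theoretical basis is that sufficiently slow cooling reaches a global minimum with probability tending to one (Geman & Geman, 1984; Hajek, 1988).

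Neural networks offer a deterministic approach (Hopfield & Tank, 1985). Building on the chaotic neuron of Aihara, Takabe and Toyoda (1990), Chen and Aihara (1995) introduced the *transiently chaotic neural network (TCNN)*, whose negative self-feedback decays exponentially. Their *chaotic simulated annealing (CSA)* found the best tour in up to 100% of the runs on a 10 city TSP, and in 5% of the runs on a 48 city TSP.

Later theory has explained the two ends of this process. Chaotic structure exists when the self-feedback is strong (Chen & Aihara, 1997; Chen & Shih, 2002). Conditions for convergence to some equilibrium are known when it is weak (Chen & Aihara, 1997; Wang & Smith, 1998; Chen & Shih, 2004). The closest result on optimality is that of Chen and Aihara (1999), who gave conditions for the network to have an attracting set encompassing the global minima. It does not determine where an annealed orbit ends.

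On the negative side, Tokuda, Aihara and Nagashima (1998) showed by a numerical bifurcation study that slow annealing need not give the optimum. Wang, Li, Tian and Fu (2004) attributed this weakness to determinism and added noise to the network. For related analog solvers, recent work on schedules uses dynamical mean-field analysis of random spin glasses (Zhou et al., 2026). As far as we know, no theorem of the Geman–Geman type has been proved for the noise-free TCNN.

Other deterministic systems are known to generate Gibbs distributions. Sakaguchi (1988) constructed coupled Bernoulli maps for the Ising model, and Gielis and MacKay (2000) developed this approach. Chaotic Boltzmann machines (Suzuki, Imura, Horio & Aihara, 2013) have a similar aim. In those models the desired conditional probabilities are built into the equations. In the TCNN the equations are given, and only one decreasing scalar sequence can be chosen.

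This paper shows that this single sequence suffices. The schedule is a geometric staircase with very small corrections to its heights. The corrections make the neurons take turns. In its turn, a neuron folds its internal state into an approximately logistic random threshold and compares it with its local field. It is then stretched by the steep part of the output function, which stores the decision and brings out fresh digits of the initial state for its next turn.

Several ingredients have precedents. Steering chaotic orbits by small parameter changes is the idea of Ott, Grebogi and Yorke (1990), although our schedule never observes the orbit. Obtaining uniformity by stretching is the classical method of arbitrary functions (Hopf, 1934), and our bookkeeping resembles the method of standard pairs (Dolgopyat, 2004). Bailey and Telgarsky (2018) used folding maps to transform distributions in feedforward networks.

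The rest of the paper is arranged as follows. Section 2 states the model and the main theorems, and analyses one step of the staircase. Section 3 constructs the schedule and proves the theorems. Section 4 treats the TSP. Section 5 gives comparisons with exponential cooling and with SSA, and Section 6 discusses the scope of the results.

## 2 Transiently Chaotic Neural Networks and Staircase Cooling

### 2.1 A model of the transiently chaotic neural network

Up to a constant, every quadratic function on $\{0,1\}^n$ can be written as

$$E(x)=-\frac12\sum_{i,j}\omega_{ij}x_ix_j-\sum_iI_ix_i,\qquad \omega_{ij}=\omega_{ji},\quad \omega_{ii}=0 .$$

Put $h_i(x)=\sum_j\omega_{ij}x_j+I_i$ and $H=\max_i\big(\sum_j|\omega_{ij}|+|I_i|\big)$. Changing $x_i$ from 0 to 1 lowers $E$ by $h_i(x)$. The TCNN is

$$x_i(t)=\frac1{1+e^{-y_i(t)/\epsilon}},\qquad y_i(t+1)=ky_i(t)+\alpha h_i(x)-z(t)\,(x_i(t)-I_0). \tag{1}$$

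In *synchronous* updating, $h_i$ is evaluated at $x(t)$. In *cyclic* updating, $x_j(t+1)$ is used for $j<i$. All our results hold for both schemes. The original cooling schedule is

$$z(t+1)=(1-\beta)z(t). \tag{2}$$

We keep eqn.(1) and replace eqn.(2). Throughout, $I_0=1/2$, while $0<k<1$, $\epsilon>0$ and $\alpha>0$ are arbitrary and fixed. This includes the values used by Chen and Aihara for the 48 city TSP:

$$k=0.9,\qquad \epsilon=1/250,\qquad \alpha=0.015,\qquad I_0=0.5 . \tag{3}$$

With $u_i=y_i/(2\epsilon)$, $a=z/(4\epsilon)$ and $\gamma=\alpha/(2\epsilon)$, eqn.(1) becomes

$$x_i=\tfrac12(1+\tanh u_i),\qquad u_i(t+1)=ku_i(t)+\gamma h_i(x)-a(t)\tanh u_i(t). \tag{4}$$

We write $g=\gamma/(1-k)$. The *rounded output* is the binary vector with ones where $y_i>0$.

By SSA with temperatures $T_1,\dots,T_N$ we mean the following Gibbs sampler. Choose $X^0\in\{0,1\}^n$ and an ordering of the variables, uniformly and independently. In sweep $l$, visit the variables in that order and set each $X_i$ to 1 with probability

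$$\frac1{1+e^{-h_i(X)/T_l}}, \tag{5}$$

and to 0 otherwise. The state after sweep $l$ is $X^l$.

### 2.2 Main theorems

**Theorem 1 (simulation of SSA).** *There are constants $\nu_0$ and $C_0$, depending only on $k,\epsilon,\alpha$, with the following property. Let $\nu\ge\nu_0$ be a power of two, let $1\le N\le\nu/8$, and let $T_1,\dots,T_N\in[1/\nu,\nu]$. From these data alone one can construct a schedule $z(t)$ and times $t_0<\dots<t_N\le C_0N\nu^5$ such that:*

1. *The schedule is nonincreasing, $\ln z(0)\le C_0\nu^5$, and $z(t)=0$ for $t\ge t_N$. For some $\rho=\rho(k,\nu)\in(0,1)$ and all $t<t_N$,*
$$\left|\frac{z(t)}{z(0)\,\rho^{\lfloor(t+\nu)/\nu^2\rfloor}}-1\right|\le2^{-\nu}.$$
2. *Let $E$ be any energy function with $H\le\nu$, and let $y(0)$ be uniform on $[-R,R]^n$, where $1\le R\le\nu$. Then the network can be coupled with SSA so that, with probability at least $1-n(n+N)/\nu$,*
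$$(2X_i^l-1)\,u_i(t_l)\ge2^\nu\qquad(1\le i\le n,\ 0\le l\le N). \tag{6}$$

Thus the rounded outputs at $t_0,\dots,t_N$ have the joint law of SSA, up to $n(n+N)/\nu$ in total variation. Accuracy $\delta$ costs a number of iterations polynomial in $n$, $N$, $H$, $1/\delta$ and $\max_l(T_l+1/T_l)$.

For each large integer $p$, let $z^{(p)}$ be the schedule of Theorem 1 with

$$\nu=2^p,\qquad N=\lfloor2^{p/2}\rfloor,\qquad T_1=\dots=T_N=p^{-1/2}.$$

These schedules depend neither on $E$ nor on $n$.

**Theorem 2 (global optimality).** *Let $E$ be any nonconstant energy function, and let $\Delta$ be the difference between its two smallest values on $\{0,1\}^n$.*

1. *Let $H\le\nu$ and $1\le R\le\nu$. Under $z^{(p)}$, the rounded output at time $t_N$ is a global minimum of $E$ for all initial states in $[-R,R]^n$, except for a fraction at most*
$$\frac{n(n+N)}{\nu}+\exp\!\big(-Ne^{-nH\sqrt p}\big)+2^ne^{-\Delta\sqrt p}. \tag{7}$$
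2. *For Lebesgue-almost every $y(0)\in\mathbb R^n$, this output is a global minimum for all sufficiently large $p$.*
3. *Suppose that changing one variable of any global minimum raises $E$ by at least $\eta$, where*
$$2g\eta>1+\ln(1+2gH). \tag{8}$$
*Then 1 and 2 hold with a stronger conclusion. As $t\to\infty$ the network converges to an asymptotically stable equilibrium, whose outputs are within $e^{1-2g\eta}$ of that global minimum.*

Condition (8) ensures that the gain is high enough for the network with $z=0$ to hold the answer. For the values (3) and $\eta=1$, it is satisfied whenever $H\le10^{14}$.

An exceptional set of initial states cannot be avoided. If $h_i(\tfrac12,\dots,\tfrac12)=0$ for all $i$, as in the maximum cut problem, then $y=0$ is a fixed point for every schedule.

### 2.3 Dynamics of a neuron over one frame

Until the end of Section 3.3, $\nu$ is large and $H\le\nu$. We also assume $n\le\nu$, since otherwise part 2 of Theorem 1 is empty. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $\nu\to\infty$ and are uniform in everything except $k,\epsilon,\alpha$. Put

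$$q=\nu^2,\qquad \kappa=k^q,\qquad Y=2^\nu,\qquad \rho=\frac{k^\nu(1-k)(1-k^{q-\nu})}{(1+k)(1-k^\nu)} .$$

Any factor $e^{O(\nu\ln\nu)}$, and in particular any fixed power of $Y$, is $\kappa^{o(1)}$. Since $(1-k)k^\nu/2\le\rho\le k^\nu$, we have $\rho=\kappa^\theta$ with $1/\nu\le\theta\le2/\nu$.

A *frame* with height $A$ and correction $c$ consists of $q-\nu$ iterations with $a=A$, followed by $\nu$ iterations with

$$a=A'=\rho A+\frac{1-k}{1-k^\nu}\,\kappa c . \tag{9}$$

The ratio $\rho$ is chosen so that the large oscillation caused by the self-feedback cancels at the end of the frame.

**Lemma 1.** *Assume $Y^2\le A'\le A\le e^{\nu^6}$ and $\kappa|c|\le A'/2$. Let $u$ and $u'$ be the states before and after the frame. Suppose that $\nu^{-3}\le|u_i|\le A/2$ for all $i$, and put $S_i=\operatorname{sgn}u_i$. Then*

$$u_i'=\kappa(u_i-cS_i)+\frac{\kappa A}{k}(S_i-\tanh u_i)+f_i , \tag{10}$$

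*where the remainder has the following properties.*

*(i) $f_i=O(\nu)$.*

*(ii) If $S_ju_j'\ge Y$ for all $j\ne i$, then $f_i=g\,h_i(X)+O(\nu k^\nu)$, where $X_j=(1+S_j)/2$.*

*(iii) The differentials satisfy*

$$|df_i|\le\gamma\sum_{j\ne i}|\omega_{ij}|\big(\operatorname{sech}^2u_j\,|du_j|+\operatorname{sech}^2u_j'\,|du_j'|\big)+e^{-Y}\max_j|du_j| .$$

**Proof.** Number the times in the frame $0,\dots,q$. Let $\sigma_s=(-1)^s$ for $s<q-\nu$, and $\sigma_s=1$ for $q-\nu\le s<q$. Define $w(0)=0$ and $w(s+1)=kw(s)-a(s)\sigma_s$. Then

$$w(s)=(-1)^sA\,\frac{1-(-k)^s}{1+k}\qquad(s\le q-\nu).$$

As $q-\nu$ is even, eqn.(9) gives $w(q)=-\kappa c$. Running the recursion backwards gives $w(s)\ge A'/2$ for $q-\nu\le s<q$.

Put $D_i=k|u_i|+A(1-\tanh|u_i|)\ge0$, and let $h_i^{(t)}$ be the field used in iteration $t$. For $s\ge1$, eqn.(4) gives the identity

$$u_i(s)=S_i\big(w(s)+k^{s-1}D_i\big)+f_i(s),$$

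where

$$f_i(s)=\gamma\sum_{t=0}^{s-1}k^{s-1-t}h_i^{(t)}+\sum_{t=1}^{s-1}k^{s-1-t}a(t)\big(S_i\sigma_t-\tanh u_i(t)\big). \tag{11}$$

At $s=q$ this is eqn.(10).

We claim that $\sigma_s(w(s)+k^{s-1}D_i)\ge2Y$ for $1\le s<q$. If $\sigma_s=1$, this follows from $w(s)\ge\min\{(1-k)A,\,A'/2\}$. If $\sigma_s=-1$, the quantity equals

$$k^{s-1}(A-D_i)+(1-k^{s-1})\frac A{1+k}.$$

Here $A-D_i=A\tanh|u_i|-k|u_i|$ is concave in $|u_i|$ and exceeds $2Y$ at both ends of $[\nu^{-3},A/2]$. The claim follows.

The first term of eqn.(11) is at most $gH$ in modulus. By induction on $s$, the second is at most $2Ae^{-2Y}/(1-k)$ in modulus, and

$$S_i\sigma_su_i(s)\ge Y\qquad(1\le s<q). \tag{12}$$

This proves (i).

Under the assumption of (ii), each output $x_j$, $j\ne i$, used in the last $\nu$ iterations is within $e^{-2Y}$ of $X_j$. These iterations have total weight $g(1-k^\nu)$ in the first term of eqn.(11). The earlier ones contribute at most $gHk^\nu$. Since $\omega_{ii}=0$, (ii) follows.

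Finally, the derivative of $u(s)$ with respect to $u$ is at most $(1+A+\gamma H)^{nq}=\exp(\nu^{O(1)})$ in the maximum norm. By eqn.(12), differentiating an output at a time $1\le s<q$ produces a further factor at most $4e^{-2Y}$. All such terms of eqn.(11) together contribute at most $e^{-Y}\max_j|du_j|$. There remain the outputs at time 0 and, in cyclic updating, at time $q$. They give the sum in (iii). ∎

Eqn.(10) provides two operations. Far from the origin, a frame acts as the **fold** $u\mapsto u-c\operatorname{sgn}u$ followed by a contraction. Near the origin, a frame with $c=0$ acts as a **kick**, which preserves the sign and stretches strongly.

## 3 Construction and Analysis of the Cooling Schedule

### 3.1 Shaping a distribution by folding

For an even integer $C$, the fold $M\mapsto M-C\operatorname{sgn}M$ maps odd integers to odd integers. It commutes with $M\mapsto-M$, and it changes the modulus $P=|M|$ to $|P-C|$.

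Set $L=Y^3$ and $F=\lceil3\log_2(1/\kappa)\rceil$, so that $2^F\ge4\nu L$.

**Lemma 2.** *There is an integer $\tau$, with $3\nu^2\le\tau\le F+3\nu^2$, such that the following holds. For any odd integers $b_1,\dots,b_\nu\in(0,Y^2)$, there are $\tau$ folds with constants $|C_1|,\dots,|C_\tau|\le2^F$ and with this property.*

*Let $M$ be a random odd integer with $|M|<2^F$, uniform over the odd residues modulo $4\nu L$. Conditionally on an event of probability $1-\nu/Y$, the folds turn $M$ into $Sb_\mu$, where $(S,\mu)$ is uniform on $\{\pm1\}\times\{1,\dots,\nu\}$. All intermediate moduli are below $2^{F+1}$.*

**Proof.** First apply the folds $2^{F-1},2^{F-2},\dots,2\nu L$. Each halves the bound on $|M|$. The last adds $2\nu L$ modulo $4\nu L$, and the others preserve the residue. The result is therefore uniform on the odd integers in $(-2\nu L,2\nu L)$.

Renumber the targets so that $b_\nu$ is the smallest, $b_{\nu-1}$ the largest, $b_{\nu-2}$ the second smallest, and so on. Then $b_s$ lies between $b_{\mu-1}$ and $b_\mu$ whenever $s<\mu$. Put $e_1=0$ and $e_\mu=|b_\mu-b_{\mu-1}|$.

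Now perform $\nu$ stages. Stage $\mu$ consists of the $3\nu$ folds $L+e,\ L/2,\ L/4,\dots,2$, where $e=e_\mu$. Its effect on an odd modulus is

$$P\mapsto\max\{1,\ |P-L-e|-L+2\}=
\begin{cases}e+2-P,&P\le e+1,\\ 1,&e<P<2L+e,\\ P-(2L+e-2),&P>2L+e.\end{cases}$$

Let group $\mu$ consist of the odd moduli which, before stage 1, lie in

$$\big(2(\mu-1)L+\nu Y^2,\ \ 2\mu L-\nu Y^2\big).$$

Each stage before the $\mu$-th acts on this group by the third case, and subtracts $2L$ with an error at most $Y^2$. Stage $\mu$ then sends the whole group to 1.

By induction, after stage $\mu$ each group $s\le\mu$ is at $1+|b_s-b_\mu|$. Indeed, for $s<\mu$ the first case applies, and

$$e_\mu+2-(1+|b_s-b_{\mu-1}|)=1+|b_s-b_\mu| .$$

A last fold with $C=1-b_\nu\le0$ moves group $s$ to $b_s$.

Each group contains $L-\nu Y^2$ of the $\nu L$ equally likely moduli. The final sign is uniform and independent of the group, because folds commute with negation. The bounds on $\tau$ and on the moduli follow from the list of folds. ∎

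### 3.2 The staircase schedule

The schedule is a succession of frames $m=0,1,\dots$ with heights $A_m$ and corrections $c_m$. The height $A_{m+1}$ is obtained from $A_m$ and $c_m$ by eqn.(9). Put

$$G=8\tau,\qquad\Lambda=2\nu G,\qquad A_0=\kappa^{-\Lambda},\qquad \varphi(m)=\lfloor\Lambda+(1-\theta)m\rfloor-1 .$$

A neuron kicked in frame $m$ will be ready for another kick in frame $\varphi(m)$. Accordingly, define

$$m_0=\varphi(0),\qquad m_\mu=\varphi(m_0)-(\nu+1-\mu)G\quad(1\le\mu\le\nu),\qquad m_{r+\nu}=\varphi(m_r)\quad(r\ge1).$$

*Slot $r$* consists of the folding frames $m_r-\tau,\dots,m_r-1$ and the kick frame $m_r$. Slot 0 will give each neuron a random label $\mu\in\{1,\dots,\nu\}$. Slot $(l-1)\nu+\mu$ will update the neuron with label $\mu$, if there is one, in sweep $l$.

The slots are well separated:

$$m_0\ge3\tau,\qquad m_{r+1}-m_r\ge3\tau\qquad(0\le r<(N+1)\nu). \tag{13}$$

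Indeed, $m_0=\Lambda-1$ and $m_1-m_0\ge\nu G(1-2\theta)-2\ge G$. The gaps for $1\le r<\nu$ equal $G$, and $m_{\nu+1}-m_\nu=\varphi(m_1)-\varphi(m_0)+G\ge G$. Applying $\varphi$ turns a gap $d$ into a gap at least $(1-\theta)d-1$. Hence all the gaps are at least $(1-\theta)^NG-N\ge3\tau$.

To each slot we assign a table $\xi_1,\dots,\xi_\nu$:

$$\xi_\mu=\tfrac12(\nu+1-\mu)\,G\ln(1/\kappa)\qquad\text{for slot }0, \tag{14}$$

$$\xi_\mu=gT_l\ln\frac{2\nu+2\mu-1}{2\nu-2\mu+1}\qquad\text{for the slots of sweep }l. \tag{15}$$

Choose positive odd integers $b_\mu$ with $|b_\mu-Y\xi_\mu|\le1$. They are below $Y^2$, because $\xi_\mu=O(\nu^5)$. With the constants of Lemma 2 for the table of slot $r$, set

$$c_{m_r-s}=\kappa^{-s}C_{\tau+1-s}/Y\qquad(1\le s\le\tau,\ 0\le r\le N\nu).$$

Set $c_m=0$ in all other frames. Finally let $t_l=(m_{l\nu}+1)q$, and define

$$z(t)=4\epsilon A_{\lfloor(t+\nu)/q\rfloor}\quad(t<t_N),\qquad z(t)=0\quad(t\ge t_N). \tag{16}$$

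**Proof of Theorem 1, part 1.** We have $\tau=O(\nu^2)$ and $\Lambda=O(\nu^3)$, so $\ln z(0)=O(\nu^5)$. Since $\varphi(m)\le m+\Lambda-1$, there are at most $(N+1)\Lambda$ frames. Thus $t_N=O(N\nu^5)$.

Since $\theta(N+1)\le1/2$, we have $A_0\rho^m\ge\kappa^{-\Lambda/2}$ throughout the schedule. Also $|c_m|\le\kappa^{-\tau-3}$. Summing eqn.(9) gives

$$\left|\frac{A_m}{A_0\rho^m}-1\right|\le(N+1)\Lambda\,\kappa^{\Lambda/2-\tau-3}\le2^{-\nu}.$$

In particular the heights decrease, and the assumptions of Lemma 1 on $A$, $A'$ and $c$ hold in every frame. ∎

### 3.3 Simulation of stochastic annealing

Although the neurons interact, their joint law stays close to a mixture of uniform laws on boxes. The next lemma controls the error.

**Lemma 3.** *Let $V$ be uniform on $[-1,1]^n$. Let $\Psi$ be a $C^1$ map of this cube into $\mathbb R^n$, with $\Psi(0)=0$ and $\|D\Psi-\mathrm{Id}\|_\infty\le\lambda<1$. Then the laws of $\Psi(V)$ and $V$ differ by at most $2n\lambda$ in total variation.*

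**Proof.** The map is injective, since $\Psi-\mathrm{Id}$ is a contraction. It sends the cube of half-width $1-\lambda$ into $[-1,1]^n$. The eigenvalues of $D\Psi$ are within $\lambda$ of 1, so $|\det D\Psi|\ge(1-\lambda)^n$. By a change of variables over the smaller cube, the minimum of the two densities has integral at least $(1-\lambda)^{2n}\ge1-2n\lambda$. ∎

**Proof of Theorem 1, part 2.** We compare the network with an auxiliary process. This process follows eqn.(4), but at certain moments it replaces the state by a uniform point of a box, or abandons the run.

The *cost* of a replacement is the total variation distance between the laws before and after it, given the boxes chosen so far. The cost of abandoning is its probability. Applying the same dynamics to two laws does not increase their distance. Moreover, the signs observed at the times $t_l$, and the inequalities $|u_i(t_l)|\ge Y$, will be determined by the boxes. By introducing the interventions one at a time, we see that the joint law of these observations changes by at most the sum of the expected costs.

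A box has centres $\bar u_i$ and half-widths $\ell_i$. At the start of frame $m$, each neuron will be in one of three conditions.

- **Waiting for slot $r$**, with $m\le m_r-\tau$. Both $|\bar u_i|$ and $\ell_i$ lie between $\kappa^{m-m_r-1/2}$ and $\kappa^{m-m_r-5/2}$, and $\ell_i\le|\bar u_i|/2$.
- **Folding**, with $m=m_r-s$ and $1\le s\le\tau$. For an odd integer $M$ with $|M|<2^{F+1}$,
$$\bar u_i=\kappa^{-s}M/Y+O(\nu),\qquad \ell_i=(1-1/Y)\,\kappa^{-s}/Y .$$
- **Exposed**, with $m=0$ or $m=m_r$. Here $1/(2Y)\le\ell_i\le1/Y$. On the whole side of the box, $\nu^{-3}\le|u_i|\le O(\nu\ln\nu)$. The exception is slot 0, where instead $|u_i|=\xi_\mu+O(\nu)$ for the label $\mu$ of the neuron.

Waiting and folding neurons have $|u_i|\ge Y$ on their whole sides.

After each frame we replace the image of the box by a new box. Its centre is the image of the old centre. Its half-widths are $\ell_i'=|d_i|\ell_i$, where

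$$d_i=\kappa\Big(1-\frac{A_m}k\operatorname{sech}^2\bar u_i\Big)\ \text{ for an exposed neuron},\qquad d_i=\kappa\ \text{ otherwise}.$$

Steps 1–4 follow the boxes, and Step 5 bounds the cost of these replacements. Since eqn.(10) holds at every point of a box, the lower bounds on the moduli obtained below also hold on its exact image.

*Step 1: the initial state.* The vector $u(0)$ is uniform on a cube of half-width $R/(2\epsilon)$. Divide it into equal cubes of half-width between $1/(2Y)$ and $1/Y$. Abandon the run if the cube containing $u(0)$ meets a slab $|u_i|<\nu^{-3}$. This costs $O(n\nu^{-3})=O(\nu^{-2})$. All neurons are now exposed.

*Step 2: kicks and waiting.* If some neuron is exposed in frame $m$, then $c_m=0$. Both $1-\tanh|u|$ and $\operatorname{sech}^2u$ lie between $e^{-2|u|}$ and $4e^{-2|u|}$. By eqn.(10), the exposed neuron keeps its sign. Its new centre has modulus comparable to

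$$Q=\kappa A_me^{-2|\bar u_i|},$$

and its new half-width is comparable to $Q/Y$. Outside slot 0,

$$Q=\kappa^{(m+1)-(\Lambda+(1-\theta)m)+o(1)},\qquad 1\le\Lambda+(1-\theta)m-\varphi(m)<2 .$$

So the neuron now waits for the slot whose kick frame is $\varphi(m)$. Thus frame 0 sends every neuron to slot 0, and slot $r\ge1$ sends its neuron to slot $r+\nu$. In slot 0, eqn.(14) multiplies $Q$ by $\kappa^{(\nu+1-\mu)G+o(1)}$. A neuron with label $\mu$ is therefore sent to slot $\mu$.

While a neuron waits, every nonzero correction belongs to an earlier slot. By eqn.(13), such a correction satisfies $|c_m|\le\kappa|\bar u_i|$. Eqn.(10) therefore multiplies $\bar u_i$ by $\kappa(1+O(\kappa))$ in each frame, while $\ell_i$ is multiplied by $\kappa$. There are only $O(\nu^4)$ frames, so the sign and the waiting condition persist.

We also need the assumption $|u_i|\le A_m/2$ of Lemma 1. Just after a kick, $|u_i|\le\kappa^{1/2}A_{m+1}$, and a waiting neuron then decays faster than the heights. Folding and exposed neurons have $|u_i|\le\kappa^{-\tau-4}\le A_m/2$.

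*Step 3: folding.* Consider a neuron waiting for slot $r$ at the start of frame $m_r-\tau$. Measure its side in units of $\kappa^{-\tau}/Y$. The side lies in $(-2^F,2^F)$ and has length at least $\kappa^{-1/2}$.

Trim it so that both ends are multiples of $4\nu L$, at a cost at most $8\nu L\kappa^{1/2}$. Divide what remains into cells $(M-1,M+1)$ with $M$ odd, and choose one uniformly. Shrink this cell about its centre by the factor $1-1/Y$, at cost $1/Y$. The neuron is now folding. Given the past, $M$ is uniform over the odd residues modulo $4\nu L$.

In frame $m_r-s$, the side is at distance at least $\kappa^{-s}/Y^2-O(\nu)\ge Y$ from the origin. By eqn.(10) and the choice of corrections, this frame applies the next fold of Lemma 2 to $M$. The error in the centre is multiplied by $\kappa$ and then changed by $O(\nu)$, so it remains $O(\nu)$.

Abandon the run outside the event of Lemma 2, at cost $\nu/Y$. After the last fold,

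$$\bar u_i=S\xi_\mu+f_i+o(\nu^{-3}),\qquad \ell_i=(1-1/Y)/Y . \tag{17}$$

Here $f_i$ is the remainder of the last folding frame, and $(S,\mu)$ is uniform and independent of the past.

*Step 4: the decision.* In slot 0 all neurons fold at once. Their cells are chosen independently, because the uniform law on a box is a product law. Here $\xi_\mu$ is at least a constant times $\nu^4$, while $f_i=O(\nu)$. The neurons thus receive independent uniform signs $S$ and labels $\mu$.

Abandon the run if two labels coincide, at a cost at most $n(n-1)/(2\nu)$. Otherwise the signs give a uniform $X^0$, and the labels give an independent uniform ordering.

In a slot of sweep $l$, at most one neuron $i$ folds, and all others wait and keep their signs. Let $X$ be the current binary state. By Lemma 1(ii), eqn.(17) becomes

$$\bar u_i=S\xi_\mu+g\,h_i(X)+o(\nu^{-3}).$$

By eqn.(15), the $2\nu$ equally likely values of $S\xi_\mu$ are

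$$gT_l\ln\frac{v}{1-v},\qquad v=\frac1{4\nu},\ \frac3{4\nu},\ \dots,\ \frac{4\nu-1}{4\nu}.$$

The proportion of them with $S\xi_\mu+gh_i(X)>0$ is within $1/(4\nu)$ of the probability (5).

Consecutive values differ by at least $2gT_l/\nu\ge2g/\nu^2$. So at most one of them has $|S\xi_\mu+gh_i(X)|<g/\nu^2$, and we abandon the run if it occurs. Otherwise the neuron is exposed, and the kick preserves its new sign. The update can therefore be coupled with that of SSA, with probability at most $1/\nu$ of disagreement or abandonment.

*Step 5: the cost of replacing images by boxes.* Write the state as $u_i=\bar u_i+\ell_iV_i$, and put $\Psi_i(V)=(u_i'-\bar u_i')/(d_i\ell_i)$.

The derivative of the explicit part of eqn.(10) is $\kappa(1-(A_m/k)\operatorname{sech}^2u_i)$. It equals $d_i(1+O(1/Y))$ on the whole side. For waiting and folding neurons this follows from $|u_i|\ge Y$. For exposed neurons it follows because $(A_m/k)\operatorname{sech}^2u_i\ge2$, the function $\ln\operatorname{sech}^2$ is 2-Lipschitz, and $\ell_i\le1/Y$.

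To apply Lemma 1(iii), we check that for $j\ne i$,

$$\frac{\ell_j\operatorname{sech}^2u_j}{\ell_i'}\le\frac1Y,\qquad\frac{\ell_j'\operatorname{sech}^2u_j'}{\ell_i'}\le\frac1Y .$$

There are four cases.

- If neuron $j$ is waiting or folding at the moment concerned, the factor $\operatorname{sech}^2$ is at most $4e^{-2Y}$. All ratios of half-widths are at most $e^{\nu^7}$.
- If $j$ is exposed before the frame, all neurons wait after it. Then $\ell_j\le1/Y$ and $\ell_i'\ge1$.
- If $j$ is exposed after a frame of a slot $r\ge1$, all other neurons wait. Then $\ell_j'\le1/Y$ and $\ell_i'\ge1$.
- If $j$ is exposed after a frame of slot 0, then $\ell_j'=\ell_i'$ and $|u_j'|\ge\nu$.

Lemma 1(iii) now gives

$$\|D\Psi-\mathrm{Id}\|_\infty\le O(1/Y)+\frac{\gamma H}Y\big(1+\|D\Psi\|_\infty\big).$$

Hence $\|D\Psi-\mathrm{Id}\|_\infty=O(\nu/Y)$. By Lemma 3, each replacement costs $O(\nu^2/Y)$.

*Step 6: the total.* The costs in Steps 3 and 5 are exponentially small in $\nu$ and are paid polynomially often. Together with Step 1 they amount to $o(1/\nu)$. Step 4 contributes at most $n(n-1)/(2\nu)+nN/\nu$. The total is at most $n(n+N)/\nu$.

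At every time $t_l$ all neurons are waiting. So eqn.(6) holds whenever the coupling succeeds. ∎

### 3.4 Convergence to a global minimum

**Proof of Theorem 2.** Fix the ordering in SSA, and write $T=p^{-1/2}$. A sweep preserves the Gibbs distribution, which is proportional to $e^{-E/T}$. This distribution gives the nonoptimal states a mass at most $2^ne^{-\Delta/T}$.

A sweep leads from any state to any state with probability at least $(1+e^{H/T})^{-n}\ge2^{-n}e^{-nH/T}$. Hence two copies of the chain can be coupled to meet in each sweep with probability at least $e^{-nH/T}$. The law of $X^N$ is thus within $\exp(-Ne^{-nH/T})$ of the Gibbs distribution. Adding the error of Theorem 1 proves part 1.

For fixed $E$ and $R$, the bound (7) applies to all large $p$ and is summable in $p$. The Borel–Cantelli lemma, applied for $R=1,2,\dots$, proves part 2.

For part 3, let $x^*$ be the global minimum reached. Put $S_i=2x_i^*-1$ and $\zeta=g\eta-1/2$, and consider

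$$K=\{u:\ S_iu_i\ge\zeta\ \text{ for all }i\}.$$

Condition (8) gives $\zeta>0$ and $2gHe^{-2\zeta}<1$. Since $\eta\le H\le\nu$, eqn.(6) gives $u(t_N)\in K$.

On $K$ we have $|x_j-x_j^*|\le e^{-2\zeta}$, and therefore $S_ih_i(x)\ge\eta-He^{-2\zeta}>\zeta/g$. With $z=0$, an update gives $S_iu_i>k\zeta+\gamma\zeta/g=\zeta$. Thus $K$ is mapped into its interior.

On $K$, each updated coordinate has Lipschitz constant at most $k+2\gamma He^{-2\zeta}<1$ in the maximum norm. An iteration is therefore a contraction of $K$ under either updating scheme. Its fixed point is the required equilibrium. ∎

## 4 Application to the Traveling Salesman Problem

Consider $n_c\ge3$ cities with symmetric distances, scaled so that $0\le d_{ij}\le1$, and with $d_{ii}=0$. Let $x_{ij}=1$ mean that city $i$ is visited in position $j$, where positions are taken modulo $n_c$. The energy function of Chen and Aihara (1995), with their 48 city weights $W_1=1$ and $W_2=1/3$, is

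$$E=\frac12\sum_i\Big(\sum_jx_{ij}-1\Big)^2+\frac12\sum_j\Big(\sum_ix_{ij}-1\Big)^2+\frac16\sum_{i,j,l}d_{il}\,x_{ij}(x_{l,j+1}+x_{l,j-1}).$$

Reducing by $x_{ij}^2=x_{ij}$ gives the local fields of their network:

$$h_{ij}=1-\sum_{l\ne j}x_{il}-\sum_{l\ne i}x_{lj}-\frac13\sum_{l\ne i}d_{il}(x_{l,j+1}+x_{l,j-1}).$$

**Corollary.** *Take the parameter values (3) and any such TSP with at most 800 cities. For almost every initial state and all sufficiently large $p$, the TCNN with schedule $z^{(p)}$ converges to a stable equilibrium representing a shortest tour. The same holds for any number of cities if $\alpha$ is raised to a sufficiently large constant times $\ln n_c$.*

**Proof.** Suppose that a binary matrix is not a permutation matrix. If a one shares its row or column with another one, its field is at most 0, so deleting it does not raise $E$. Continue deleting until a partial permutation matrix remains.

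If this matrix is a full permutation, the last deleted entry had field at most $-1$, and its deletion lowered $E$. Otherwise some row and some column are empty. The field at their intersection is at least $1/3$, so inserting a one there lowers $E$. Hence every global minimum is a permutation matrix. On these matrices, $E$ is one third of the tour length.

At a permutation matrix, deleting a one raises $E$ by at least $1/3$, and inserting a one raises it by at least 1. Thus we may take $\eta=1/3$. Also $H\le3n_c$.

For the values (3), $2g=37.5$. Condition (8) follows from $12.5>1+\ln(1+112.5\,n_c)$, which holds for $n_c\le800$. In general, (8) holds once $g$ is a large enough multiple of $\ln n_c$. Theorem 2 completes the proof. ∎

## 5 Comparisons with Exponential Cooling and Stochastic Annealing

In this section we use the values (3), so that $\gamma=1.875$, and the original schedule (2).

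### 5.1 Networks with excitatory connections

Write $\gamma h_i=\sum_jJ_{ij}\tanh u_j+\tilde I_i$, where $J=\gamma\omega/2$.

**Lemma 4.** *Suppose that $J_{ij}\ge0$ and $J\pi=\lambda\pi$ for a positive vector $\pi$. An iteration with $0\le a\le k$ preserves the coordinatewise order. Over $s$ consecutive iterations with $\lambda\le a\le k$, the distance $\sum_i\pi_i|u_i-v_i|$ between two orbits is multiplied by at most $k^s/(1-\lambda)$.*

**Proof.** The function $ku-a\tanh u$ is nondecreasing for $a\le k$, which gives the first claim.

Put $\delta_i=|u_i-v_i|$ and $\delta_i^*=|\tanh u_i-\tanh v_i|\le\delta_i$. Let $\lambda_j=\sum_{i>j}\pi_iJ_{ij}/\pi_j\le\lambda$ in cyclic updating, and $\lambda_j=0$ in synchronous updating. Define $B=\sum_j\pi_j(\delta_j-\lambda_j\delta_j^*)$. Subtracting the two copies of eqn.(4) and summing the moduli with weights $\pi_i$ gives

$$B(t+1)\le\sum_j\pi_j\big(k\delta_j(t)-(a(t)-\lambda+\lambda_j)\,\delta_j^*(t)\big)\le kB(t).$$

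Since $(1-\lambda)\sum_j\pi_j\delta_j\le B\le\sum_j\pi_j\delta_j$, the second claim follows. ∎

In both examples below, each connected component has $\lambda=0.6$, $\pi_i\ge1$, $\sum_i\pi_i\le6$ and $\gamma|h_i|\le1.3$. Let $y(0)\in[-1,1]^n$, $a(0)\ge0.7$ and $0<\beta\le0.001$.

The schedule stays in the window $0.6\le a\le0.7$ for at least $0.15/\beta$ iterations. When it enters the window, summing eqn.(4) gives

$$|u_i|\le125+13+\frac{0.7}{1-\beta-k}<146 .$$

Let $v$ be any orbit that enters the window with all $|v_i|\le1$. By Lemma 4, at the end of the window

$$|u_i-v_i|\le2205\times0.9^{\,0.15/\beta}<0.001 . \tag{18}$$

Thus the window erases the outcome of the preceding chaotic search.

### 5.2 Failure of slow exponential cooling

The next theorem is a rigorous instance of the failure observed by Tokuda et al. (1998). Its mechanism is different from theirs, and is related to the nonoptimality of mean field annealing discussed by Sato and Ishii (1996).

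**Theorem 3.** *The energy function*

$$E=0.592\,x_1+(0.1728-0.32\,x_1)(x_2+x_3+x_4+x_5)$$

*has the unique global minimum $(0,0,0,0,0)$ and satisfies condition (8). Nevertheless, under the schedule (2) the rounded output is eventually $(1,1,1,1,1)$, for every $z(0)\ge0.0112$, every $0<\beta\le0.001$ and every $y(0)\in[-1,1]^5$.*

**Proof.** If $x_1=1$ then $E\ge0.0032$. If $x_1=0$ then $E>0$ except at the origin. With $\eta=0.1728$ and $H=1.872$, condition (8) reads $6.48>1+\ln71.2$, which is true.

For $j\ge2$ we have $J_{1j}=0.3$ and $\tilde I_j=-0.024$, while $\tilde I_1=0.09$. We take $\pi=(2,1,1,1,1)$. Let

$$K=\{u:\ u_1\ge0.1,\ \ u_2,\dots,u_5\ge0\}.$$

By order preservation, an iteration with $0\le a\le0.7$ from a point of $K$ gives

$$u_1\ge0.09-0.07+0.09=0.11,\qquad u_j\ge0.3\tanh0.1-0.024>0.005 .$$

So $K$ is mapped into itself with margin $0.005$.

The assumption on $z(0)$ means $a(0)\ge0.7$. Start $v$ at $(0.1,0,0,0,0)$ when the window begins. By eqn.(18), the true orbit is in $K$ when the window ends. All its coordinates are positive from then on. ∎

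On this same network, the schedules $z^{(p)}$ lead to the global minimum by Theorem 2.

### 5.3 An exponential advantage over stochastic annealing

By Theorem 1, every problem which SSA solves in polynomial time, with polynomially bounded $H$, $T_l$ and $1/T_l$, is also solved by CSA in polynomial time. The converse is false. The example rests on the familiar difficulty of reversing a rigid cluster by single flips.

**Theorem 4.** *Let $n\ge20$ be even, and let*

$$E=-0.64\sum_{j=1}^{n/2}x_{2j-1}x_{2j}+0.32\Big(1-\frac1n\Big)\sum_{i=1}^nx_i ,$$

*whose unique global minimum is $(1,\dots,1)$.*

1. *Under the schedule (2) with $z(0)=0.1$ and $\beta=0.001/\ln n$, the rounded output is this minimum for all $t\ge2400\ln n$ and all $y(0)\in[-1,1]^n$.*
2. *For any prescribed positive temperatures, SSA visits this minimum within $N\le2^{n/10}$ sweeps with probability at most $(n+1)2^{-n/10}$.*

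**Proof.** Each pair has coupling $J=0.6$ and biases $\tilde I_i=0.6/n$. For $a\le0.7$, a nonnegative state is mapped to one with all $u_i\ge0.6/n$. Start $v$ at 0 when the window begins. The bound in eqn.(18) is at most $2205\,n^{-15}<0.6/n$. Hence the true orbit is positive from the end of the window, which comes before time $2400\ln n$. This proves part 1.

For part 2, fix the ordering. The pairs are then independent, and the two variables of a pair are updated alternately. The successive values drawn in a pair form a two-state Markov chain with a uniform initial value. With $\vartheta=0.32/(nT_l)$, its transition probabilities are

$$p_{01}=\frac1{1+e^{(n-1)\vartheta}},\qquad p_{10}=\frac1{1+e^{(n+1)\vartheta}} .$$

The probability $P$ of the value 1 changes to $P'=P(1-p_{10})+(1-P)p_{01}$, which is nondecreasing in $P$.

If $e^{2\vartheta}\le2$, then $p_{01}\le2p_{10}$, and so $P'\le\max\{P,2/3\}$. Otherwise $P'\le P+2^{-(n-1)/2}$. Throughout the run, therefore,

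$$P\le\tfrac23+2N\,2^{-(n-1)/2}\le\tfrac34 .$$

At any given moment, the state is optimal with probability at most $(3/4)^{n/2}\le2^{-n/5}$. A union bound over the $nN+1$ moments proves part 2. ∎

## 6 Discussions

We have shown that determinism does not prevent CSA from having a guarantee of global optimality. The features of the result are as follows:

1. The network is the original one, with one neuron per variable and with either synchronous or cyclic updating.
2. The self-feedback is common to all neurons and decreases monotonically to zero. It depends neither on the problem nor on the orbit.
3. The only randomness is that of the initial state, which repeated stretching and folding converts into nearly independent thermal decisions.
4. CSA simulates the Gibbs sampler with polynomial overhead, and is exponentially faster on some problems.

**Table 1.** Comparison of the annealing methods.

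| | CSA, exponential cooling | SSA | CSA, staircase cooling |
|---|---|---|---|
| Dynamics | deterministic | stochastic | deterministic |
| Random input | initial state | every update | initial state |
| Global optimum in the limit of long schedules | can fail from every state in the initial cube (Theorem 3) | in probability, under logarithmic cooling | from almost every initial state (Theorem 2) |

The theorems concern what the model can achieve, and the schedule (16) is not proposed for practical use. Its initial height is $\exp(O(\nu^5))$, far outside the usual floating point range. Polynomially many digits do suffice. The whole run has Lipschitz constant $\exp(\nu^{O(1)})$, so rounding errors of size $\exp(-\nu^{C})$, for a large constant $C$, do not change the signs in eqn.(6). As with the Geman–Geman theorem, the worst-case time needed to make the bound (7) small is at least exponential in $n$. We also note that the advantage in Theorem 4 comes from the graded outputs of the neurons and does not use chaos.

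Two questions remain open. Lemma 1 uses the symmetry of $I_0=1/2$, so other values, such as the $I_0=0.65$ of the smaller experiments of Chen and Aihara, need a further argument. It is also unknown whether global optimality can be guaranteed with $z(0)$ bounded independently of the required accuracy.
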